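\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pr}{\partial}
\newcommand{\sH}{\mathsf H}
\newcommand{\bb}{\mathsf b}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The quantum $\cW_\infty[\la]$ algebra in a primary basis}

\vspace{20pt}
{\sc Abstract}
\end{center}

We determine the structure constants of the quantum $\cW_\infty[\la]$ algebra in a Virasoro-primary basis, for all spins and exactly in the central charge. The generators are the primary parts of the Miura fields. The singular operator product of two of them contains only the conformal families of the identity, of the generators, and of primaries bilinear in the generators. All the coefficients are given by one finite sum of explicit products, which for $\la=N$ also describes the quantum $\cW_N$ algebras. We evaluate the leading terms for arbitrary spins and compare them with known classical and low-spin results.

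\tableofcontents

\section{Introduction}

Higher-spin gauge theories on $AdS_3$ have $\cW$-algebras as asymptotic symmetries \cite{HR}. For the gauge algebra $hs[\la]\oplus hs[\la]$ one finds two copies of a non-linear algebra $\cW_\infty[\la]$, with one generator of each spin $s\geq2$ \cite{GH,CFP}. Campoleoni, Fredenhagen and Pfenninger \cite{CFP} computed its Poisson brackets for all spins in a basis of Virasoro primaries. Their formula is a nested sum of products of $hs[\la]$ structure constants, and the polynomial degree of the brackets grows with the spins. De Sole, Kac and Valeri later obtained a formula of this type for every classical $\cW$-algebra \cite{DSKV}.

These results describe the limit $c\to\infty$, whereas minimal model holography involves the algebra at finite $c$. Gaberdiel and Gopakumar showed that the quantum algebra depends on two parameters and has a triality symmetry \cite{GG}. Its existence and uniqueness were proved by Linshaw through a recursive solution of the Jacobi identities \cite{Lin}. Explicit results in a primary basis are confined to low spins \cite{Hor,GG,Pro}; those of \cite{Pro} reach total spin $10$. A review can be found in \cite{CF}.

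For arbitrary spins one has so far had to give up primary generators. The fields of the Miura transformation \cite{FL} have quadratic operator products \cite{Luk}, for which Proch\'azka conjectured a closed formula \cite{Pro}. He also pointed out the obstacle in a primary basis: the number of composite primaries grows quickly, and no pattern was visible in their coefficients. To our knowledge no all-spin formula in a primary basis has been given, either for the quantum $\cW_\infty[\la]$ or for the quantum $\cW_N$ algebras.

In this paper we provide such a formula, eqs.~\eqref{main1}--\eqref{main2}. It extends the main result of \cite{CFP} to finite central charge. It also shows that in a suitable primary basis almost all composite primaries drop out: \emph{no primary of degree three or more in the higher-spin generators occurs in the singular product of two generators}.

We combine two observations. First, the generating function of the Miura fields obeys the same Virasoro Ward identities as an operator product of two primaries. Products of Miura fields and products of their primary parts are therefore related by a five-point conformal block, which is known explicitly \cite{AGT,AFLT}. Second, the product of two Miura operators is built from a Calogero Hamiltonian. This was noticed in \cite{Pro2} and developed by Gaiotto and Rap\v c\'ak \cite{GR}. We use it to prove the version of the quadratic relations that we need, so that nothing below depends on the conjecture of \cite{Pro}. The quadratic nature of the Miura basis is of course not new. Our generators are a quantum counterpart of those of Di Francesco, Itzykson and Zuber \cite{DIZ}.

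In Section~\ref{sec:gen} we define the algebra and its primary generators. In Section~\ref{sec:W} we present the closed formula, discuss its general properties and evaluate its first terms. Appendix~\ref{app:block} recalls the coefficients of the five-point block, and Appendix~\ref{app:proofs} contains the proofs that are not given in the main text.

\section{Primary generators at finite central charge}\label{sec:gen}

We label fields by their conformal weight. The symbols $(a)_n$ and $[a]_n$ denote ascending and descending factorials, with $(a)_0=[a]_0=1$. We write $A(z)B(0)=\sum_n A_{(n)}B\,z^{-n-1}$ and $(AB)=A_{(-1)}B$.

\subsection{The Miura fields}

Take $N$ currents with $J_a(z)J_b(w)\sim\ga\,\delta_{ab}\,(z-w)^{-2}$ and consider
\begin{equation}
R(z)=(\pr+J_1)\cdots(\pr+J_N)=\sum_{k=0}^N u_k(z)\,\pr^{N-k},\qquad u_0=1 .
\end{equation}
The $u_k$ generate the product of $\cW_N$ with the Heisenberg algebra of $J=u_1$ \cite{FL}. Their structure constants are polynomials in $N$ and $\ga$, so that $N$ can be replaced by a complex number $\la$ (see Appendix~\ref{app:proofs}). The result is a vertex algebra $V$ freely generated by $u_1,u_2,\ldots$. For $\la\ga\neq0$ it is the product of the Heisenberg algebra of $J$ and its commutant. The commutant is the quantum $\cW_\infty[\la]$ algebra, with
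\begin{equation}
T=\frac1\ga\left(\frac{\la-1}{2\la}(JJ)+\frac{\la-1}{2}\,\pr J-u_2\right),\qquad
c=(\la-1)\left(1-\frac{\la(\la+1)}{\ga}\right).
\end{equation}
At $\la=N$ one recovers $\cW_N$ by setting $u_k=0$ for $k>N$. The classical limit is $\ga\to0$. We shall often use
\begin{equation}
y=\frac\ga\la=\frac{\la^2-1}{\la-1-c}\,,\qquad \Delta=\frac{\la+1-y}{2}\,.
\end{equation}
The second quantity is the weight $h^{(1)}$ of a minimal representation found in \cite{GG}.

Throughout the paper we assume that
\begin{equation}\label{A}
\la\ga\neq0\,,\qquad h_{r,s}(c)\notin\{0,1,2,\ldots\}\quad\text{for all }(r,s)\neq(1,1)\,,
\end{equation}
where $h_{r,s}=\frac14\big((r^2-1)\theta+(s^2-1)\theta^{-1}\big)-\frac12(rs-1)$ are the Kac weights at $c=13-6\theta-6\theta^{-1}$. For $k\geq0$ the equation $h_{r,s}=k$ forces $\theta>0$. The second condition therefore excludes only a countable set of real values $c\leq1$. Some restriction of this kind is unavoidable, since for instance the spin-4 primary has a pole at $5c+22=0$.

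\subsection{Primary basis}\label{sec:primary}

Under \eqref{A} the algebra is a direct sum of the irreducible Virasoro vacuum module and of irreducible Verma modules. Let $\Pi$ be the projector of $V$ onto the states annihilated by all $J_n$ and $L_n$ with $n>0$, along the images of the $J_{-n}$ and $L_{-n}$. Our generators are
\begin{equation}
W_s=\Pi\,u_s\,.
\end{equation}
One has $W_0=1$ and $W_1=W_2=0$, while $T,W_3,W_4,\ldots$ freely generate $\cW_\infty[\la]$. We also need the bilinear primaries
\begin{equation}\label{comp}
[W_kW_l]_n=\frac1{n!}\,\Pi\,(\pr^nW_k\,W_l)=(-1)^n[W_lW_k]_n\,,\qquad k,l\in S=\{0,3,4,5,\ldots\}.
\end{equation}
In particular $[W_0W_l]_n=\delta_{n,0}W_l$. The identity, the $W_s$ with $s\geq3$, the $[W_kW_l]_n$ with $3\leq k<l$, and the $[W_kW_k]_{2n}$ with $k\geq3$ are linearly independent. These statements are proved in Appendix~\ref{app:proofs}.

The product of two generators has the form
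\begin{equation}\label{ope}
W_i(z)W_j(0)=\sum_h z^{h-i-j}\big(\Phi^h_{ij}+\text{Virasoro descendants}\big),\qquad
\Phi^h_{ij}=\Pi\,W_{i\,(i+j-h-1)}W_j\,.
\end{equation}
The descendants are fixed by conformal symmetry \cite{BPZ}. The structure constants of the algebra are thus the components of the primaries $\Phi^h_{ij}$ with $h<i+j$.

\subsection{The Miura fields as descendants}

In the Verma module with highest weight $k$, let $\beta_n(k)$ be the level-$n$ vectors defined by
\begin{equation}\label{beta}
\beta_0(k)=|k\rangle\,,\qquad L_m\,\beta_n(k)=\big(k+n-m+(m-1)\Delta\big)\,\beta_{n-m}(k)\quad(m\geq1)\,.
\end{equation}
These are the vectors that appear in the operator product of two primaries of weight $\Delta$. They are regular at $k=0$ (Appendix~\ref{app:block}). Denote by $\beta_n(s)W_s$ the corresponding descendants of $W_s$. Then the change of basis from the $W_s$ to the Miura fields is
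\begin{equation}\label{chain}
\sum_{k\geq0}\frac{t^k}{[\la]_k}\,u_k
=\exp\bigg(\sum_{n\geq1}\frac{t^n}{n\la}\,J_{-n}\bigg)\sum_{s\in S}\sum_{n\geq0}\frac{t^{s+n}}{[\la]_s}\,\beta_n(s)W_s\,.
\end{equation}
The important feature is that the right-hand side is linear in the $W_s$. The analogous transformation to the highest-weight basis of \cite{CFP} contains products of higher-spin generators.

\section{The structure of $\cW_\infty[\la]$ at finite $c$}\label{sec:W}

Fix a weight $h$. We shall compare the two arrays of primaries
\begin{equation}
G_h(a,b)=\Pi\,u_{a\,(a+b-h-1)}u_b\,,\qquad C_h(k,l)=\Pi\,W_{k\,(k+l-h-1)}W_l\,.
\end{equation}
For $k+l\leq h$ the entry $C_h(k,l)$ is the composite $[W_kW_l]_{h-k-l}$. For $k+l>h$ it is the unknown $\Phi^h_{kl}$.

\subsection{Two triangular kernels}

The first kernel expresses the quadratic relations among the Miura fields. Define
\begin{equation}
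m_n=\frac1{n!}\prod_{r=0}^{n-1}\big(r(r+1)-\ga\big)\,,\qquad
\mu^{(e)}_n=(-1)^n\Big(m_n-\big(1+(-1)^e\big)(n-1)\,m_{n-1}\Big)\,,
\end{equation}
with $m_0=1$ and $m_{-1}=0$, and
\begin{equation}\label{D}
D_e(i,j;a,b)=\!\!\sum_{\substack{n+n'+r+r'=i+j-a-b\\ r'\geq j-b}}\!\!(-1)^r\,m_n\,\mu^{(e)}_{n'}\,(n)_{r+r'}
\binom{\la-a}{r}\binom{\la-b}{r'}\frac{(n+n')_{b+r'-j}}{(b+r'-j)!}\,.
\end{equation}
All summation variables are non-negative. The kernel vanishes unless $a+b\leq i+j$ and $a\leq i$, and for $a+b=i+j$ it equals $\delta_{a,i}\delta_{b,j}$. In Appendix~\ref{app:proofs} we prove that
\begin{equation}\label{quad}
\sum_{a,b\geq0}D_{i+j-h}(i,j;a,b)\,G_h(a,b)=0\qquad\text{for } i+j>h\,.
\end{equation}

The second kernel accounts for the descendants in \eqref{chain}. Consider the five-point block with external weights $\Delta,\Delta,h,\Delta,\Delta$ and internal weights $k,l$,
\begin{equation}\label{B}
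B^h_{kl}(q_1,q_2)=\sum_{m,n\geq0}q_1^mq_2^n\,\langle\beta_m(k)|V_h(1)|\beta_n(l)\rangle\,,\qquad\langle k|V_h(1)|l\rangle=1\,.
\end{equation}
With $q_1=t_1/(1+t_1)$ and $q_2=t_2/(t_2-1)$, eq.~\eqref{chain} implies
\begin{equation}\label{dress}
\sum_{a,b\geq0}\frac{t_1^a\,t_2^b}{[\la]_a[\la]_b}\,G_h(a,b)
=(1-q_1q_2)^{y}\sum_{k,l\in S}\frac{q_1^k\,(-q_2)^l}{[\la]_k[\la]_l}\,B^h_{kl}(q_1,q_2)\,C_h(k,l)\,.
\end{equation}
We insert the expansion \eqref{agt} of the block and use $1-q_1=(1+t_1)^{-1}$ and $1-q_2=(1-t_2)^{-1}$. Extracting the coefficient of $t_1^at_2^b$ gives
\begin{equation}\label{GFC}
G_h(a,b)=\sum_{\substack{k,l\in S\\ k\leq a,\ l\leq b}}F_h(a,b;k,l)\,C_h(k,l)\,,
\end{equation}
where
\begin{align}
F_h(a,b;k,l)={}&(-1)^{b-l}\,[\la-k]_{a-k}\,[\la-l]_{b-l}\sum_{m,n,r\geq0}\frac{(2\Delta-y)_r}{r!}\;Z^h_{mn}(k,l)\nonumber\\
&\times\binom{A-k-m-r}{a-k-m-r}\binom{A'-l-n-r}{b-l-n-r}\,.\label{F}
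\end{align}
Binomials with a negative lower entry vanish, so the sum is finite, and $F_h(a,b;a,b)=1$. The constants $A,A'$ are given in \eqref{AA}. The $Z^h_{mn}$ are the finite sums of products of linear factors given in \eqref{Z}.

Eqs.~\eqref{chain} and \eqref{dress} are written for non-integer $\la$. The denominators $[\la]_k$ have disappeared from \eqref{GFC}, and both of its sides are rational in $(\la,\ga)$ and regular on \eqref{A}. It therefore holds for integer $\la$ as well.

\subsection{The closed formula}

Let $M_h$ be the product of the two kernels,
\begin{equation}\label{M}
M_h(i,j;k,l)=\sum_{a=k}^{i}\ \sum_{b=l}^{i+j-a}D_{i+j-h}(i,j;a,b)\,F_h(a,b;k,l)\,.
\end{equation}
Our main result is the following. \emph{Under the assumption \eqref{A}, for all $i,j\geq3$ and $0\leq h<i+j$, the primary of weight $h$ in the product \eqref{ope} is}
\begin{equation}\label{main1}
\Phi^h_{ij}=\sum_{\substack{k,l\in S\\ k+l\leq h}}\Gamma_h(i,j;k,l)\,[W_kW_l]_{h-k-l}\,,
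\end{equation}
\emph{with}
\begin{equation}\label{main2}
\boxed{\ \Gamma_h(i,j;k,l)=\sum_{r=1}^{i+j-h}(-1)^r
\sum_{\substack{i_1,j_1,\ldots,i_{r-1},j_{r-1}\geq3\\ i+j>i_1+j_1>\cdots>i_{r-1}+j_{r-1}>h}}\ \prod_{p=1}^{r}M_h(i_{p-1},j_{p-1};i_p,j_p)\ }
\end{equation}
\emph{where $(i_0,j_0)=(i,j)$ and $(i_r,j_r)=(k,l)$.}

To prove it, substitute \eqref{GFC} in \eqref{quad}. Both kernels are unitriangular with respect to the sum of their two indices, so that
\begin{equation}\label{rec}
C_h(i,j)=-\sum_{\substack{k,l\in S\\ k+l<i+j}}M_h(i,j;k,l)\,C_h(k,l)\qquad\text{for } i+j>h\,.
\end{equation}
A term with $k+l\leq h$ is already one of the composites \eqref{comp}. A term with $k+l>h$ vanishes if $k=0$ or $l=0$, because the identity has no singular operator products. To each remaining term we apply \eqref{rec} again. Every step lowers $k+l$, so the iteration ends after at most $i+j-h$ steps and produces \eqref{main2}.

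The coefficients of the linearly independent primaries follow from \eqref{comp}. With $n=h-k-l$, the coefficient of $[W_kW_l]_n$ is
\begin{equation}\label{sym}
\Gamma_h(i,j;k,l)+(-1)^n\,\Gamma_h(i,j;l,k)\qquad(k<l)\,,
\end{equation}
and it is $\Gamma_h(i,j;k,k)$ for $k=l$ and even $n$. The choice $(k,l)=(0,h)$ in \eqref{sym} gives the coefficient of $W_h$, and $\Gamma_0(i,j;0,0)$ is the central term.

\subsection{General properties}

\paragraph{Degree of non-linearity.} Eq.~\eqref{main1} is at most quadratic in the $W_s$. Cubic primaries exist from weight $9$ onwards, but they never appear. All higher non-linearities of the algebra come from Virasoro descendants. We shall see in \eqref{inv} that for generic parameters no primary basis can do better.

\paragraph{Selection rules.} The first index cannot increase along a chain in \eqref{main2}. Every composite in $W_i\times W_j$ therefore has a constituent of spin at most $\min(i,j)$.

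There is also a parity rule. The automorphism $J_a\to-J_{N+1-a}$ maps $R$ to $(-1)^N$ times its formal adjoint, so that $u_s\to(-1)^su_s$ up to derivatives. It extends to $V$ by polynomiality in $N$, reverses $J$ and fixes $T$. It thus commutes with $\Pi$ and acts as $W_s\to(-1)^sW_s$. Hence $[W_kW_l]_n$ can appear in $W_i\times W_j$ only if $i+j+k+l$ is even.

\paragraph{The $\cW_N$ algebras.} The kernels are regular at $\la=N$. The quotient map onto $\cW_N$ commutes with $\Pi$, and so it sends $W_s$ to zero for $s>N$. The operator products of the quantum $\cW_N$ algebra are obtained by setting $\la=N$ in \eqref{main1} and dropping these generators.

\subsection{The first terms}

\subsubsection{The leading poles for arbitrary spins}

The terms of \eqref{main1} with $k+l=i+j-2$ involve the kernels only up to second order. Let
\begin{equation}
\tau_k=\frac{2\Delta(2k+1)+k(k-1)}{c\,(2k+1)+2k(8k-5)}\,.
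\end{equation}
For $3\leq i\leq j$ and $n=0,1$ one finds
\begin{align}
\Phi^{\,i+j-2+n}_{ij}={}&-\ga\,(i+j-2)\,\delta_{n,0}\,W_{i+j-2}-\ga\sum_{k=3}^{i-2}\omega^{(n)}_k\,[W_kW_{i+j-2-k}]_n\nonumber\\
&+y\,(i-1)(\la-j+1)\,[W_{i-1}W_{j-1}]_n\nonumber\\[2pt]
&-(j-n)\,[\la-i+2]_2\,\tau_{i-2}\,[W_{i-2}W_j]_n\nonumber\\[2pt]
&-(i-n)\,[\la-j+2]_2\,\tau_{j-2}\,[W_iW_{j-2}]_n+\ldots\,,\label{first}
\end{align}
where $\omega^{(0)}_k=i+j-2-2k$ and $\omega_k^{(1)}=j-i$. Terms containing $W_1$ or $W_2$ are zero, and the dots stand for composites with $k+l\leq i+j-4$. In particular, the coefficient of $W_{i+j-2}$ receives no quantum correction in our normalisation. The first examples are
\begin{equation}\label{ex}
\begin{aligned}
\Phi^4_{33}&=-4\ga\,W_4\,,&\qquad
\Phi^6_{35}&=-6\ga\,W_6-3(\la-3)(\la-4)\,\frac{14\Delta+6}{7c+114}\,[W_3W_3]_0\,,\\
\Phi^5_{34}&=-5\ga\,W_5\,,&
\Phi^6_{44}&=-6\ga\,W_6+3y\,(\la-3)\,[W_3W_3]_0\,.
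\end{aligned}
\end{equation}
The two entries on the right give
\begin{equation}\label{inv}
\Phi^6_{44}-\Phi^6_{35}=\frac{45\,(\la-3)(9y-\la-3)}{7c+114}\,[W_3W_3]_0\,.
\end{equation}
The primaries of weights $3$, $4$ and $5$ are unique up to normalisation. Unless the numerator in \eqref{inv} vanishes, no choice of the spin-6 generator can therefore remove $[W_3W_3]_0$ from both products.

\subsubsection{Central terms}

Let $W_s(z)W_s(0)=n_s\,z^{-2s}+\ldots$, so that $n_s=\Gamma_0(s,s;0,0)$. These constants can be collected in a function of one variable. Let $\mathcal F_s(\zeta)=1+\frac s2\zeta+\ldots$ be the four-point block with external weights $\Delta$ and internal weight $s$. Then
\begin{equation}\label{norm}
\sum_{s\in S}\frac{n_s}{([\la]_s)^2}\,\zeta^s\mathcal F_s(\zeta)=(1-\zeta)^y\sum_{n\geq0}\frac{(-1)^n\,m_n}{[\la]_n}\,\zeta^n\,.
\end{equation}
Using the vacuum block
\[
\mathcal F_0=1+\frac{2\Delta^2}{c}\left(\zeta^2+\zeta^3+\Big(\frac9{10}+\frac{(5\Delta+1)^2}{5(5c+22)}\Big)\zeta^4+\ldots\right),
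\]
the orders $\zeta^3$ and $\zeta^4$ give
\begin{equation}
n_3=\frac{c\,\ga^2}{6}\,(\la-2)(4y-\la-2)\,,\qquad
\frac{n_4}{n_3}=\frac{3\,(c+2)(\la-3)(9y-\la-3)}{2\,(5c+22)}\,.
\end{equation}

\subsubsection{Comparison with earlier results}

If the generators are rescaled to have norm $c/s$, the square of the first coupling in \eqref{ex} becomes
\begin{equation}
\frac{64\,c\,\ga^2\,n_4}{9\,n_3^2}
=\frac{64\,(c+2)(\la-3)\big(c(\la+3)+2(4\la+3)(\la-1)\big)}{(5c+22)(\la-2)\big(c(\la+2)+(3\la+2)(\la-1)\big)}\,.
\end{equation}
This is the known value of $(C_{33}^4)^2$, eq.~(2.15) of \cite{GG}.

For $\ga\to0$ we can compare with \cite{CFP}, whose generators $\cW_\ell$ have weight $\ell+1$. Let $N_\ell$ be the normalisation factors of that paper, and let $\kappa=\frac{2\pi}{k_{\rm CS}}\binom{\la+1}{3}$, where $k_{\rm CS}$ is the Chern-Simons level. Its transformation to the quadratic basis gives $W_{\ell+1}=(-1)^\ell\kappa N_\ell\cW_\ell$ for $\ell=2,3,4$, and
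\[
W_6=-\kappa N_5\cW_5+\chi\,W_3^2\,,\qquad
\chi=\frac{(\la-3)(\la-4)(\la-5)(7\la^2+34\la+44)}{14\,\la(\la^2-1)(\la^2-4)}\,.
\]
The ratios $4:5:6$ of the linear terms in \eqref{ex} then agree with the brackets $\{\cW_2,\cW_2\}$, $\{\cW_2,\cW_3\}$ and $\{\cW_3,\cW_3\}$ of \cite{CFP}. In the same variables, the coefficient of $W_3^2$ in $-\Phi^6_{44}/\ga$ is
\begin{equation}
6\chi-\frac{3(\la-3)}{\la}=-\frac{3\,(\la^2-9)(29\la^2-284)}{7\,\la(\la^2-1)(\la^2-4)}\,,
\end{equation}
which reproduces the term in $\cW_2^2$ of the last bracket.

\section{Conclusions}

The primary parts of the Miura fields form a basis of the quantum $\cW_\infty[\la]$ algebra in which the operator products are quadratic up to Virasoro descendants. In this basis all structure constants are given by \eqref{main2}, exactly in $c$, and the same formula covers the $\cW_N$ algebras.

Like its classical predecessor, the result is a nested finite sum rather than a product. It holds under the assumption \eqref{A}, and we have not studied what replaces the primary basis at the excluded central charges. It would also be interesting to understand how triality acts on this basis, which singles out one of the three minimal representations.

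\appendix

\section{The five-point block}\label{app:block}

Choose $\bb$, $\alpha$, $\alpha_h$, $P$ and $P_k$ such that, with $Q=\bb+\bb^{-1}$,
\[
c=1+6Q^2,\qquad \Delta=\alpha(Q-\alpha)=\tfrac{Q^2}4-P^2,\qquad h=\alpha_h(Q-\alpha_h),\qquad k=\tfrac{Q^2}4-P_k^2\,,
\]
and set
\begin{equation}\label{AA}
A=2\alpha\,(Q-\alpha_h)\,,\qquad A'=2\alpha_h\,(Q-\alpha)\,.
\end{equation}
For pairs of Young diagrams $\vec Y=(Y_1,Y_2)$ and $\vec Y'=(Y'_1,Y'_2)$ define
\begin{align*}
\mathcal Z(\alpha|p',\vec Y';p,\vec Y)=\prod_{a,b=1}^2\ &\prod_{\square\in Y_a}\big(Q-\alpha-E_{Y_aY'_b}(p_a-p'_b|\square)\big)\\
\times&\prod_{\square\in Y'_b}\big(E_{Y'_bY_a}(p'_b-p_a|\square)-\alpha\big)\,.
\end{align*}
Here $(p_1,p_2)=(p,-p)$, likewise for $p'$, and
\[
E_{YY'}(p|\square)=p-\bb\,\mathrm{leg}_{Y'}(\square)+\bb^{-1}\big(\mathrm{arm}_Y(\square)+1\big)\,.
\]
Arm and leg lengths are negative for boxes outside the diagram. The expansion conjectured in \cite{AGT} and proved in \cite{AFLT} reads, for the block \eqref{B},
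\begin{equation}\label{agt}
B^h_{kl}=(1-q_1)^{-A}(1-q_2)^{-A'}(1-q_1q_2)^{-2\Delta}\sum_{m,n\geq0}Z^h_{mn}(k,l)\,q_1^mq_2^n\,,
\end{equation}
with
\begin{equation}\label{Z}
Z^h_{mn}(k,l)=\sum_{\substack{|\vec Y|=m\\ |\vec Y'|=n}}
\frac{\mathcal Z(\alpha|P,\varnothing;P_k,\vec Y)\,\mathcal Z(\alpha_h|P_k,\vec Y;P_l,\vec Y')\,\mathcal Z(\alpha|P_l,\vec Y';P,\varnothing)}
{\mathcal Z(0|P_k,\vec Y;P_k,\vec Y)\,\mathcal Z(0|P_l,\vec Y';P_l,\vec Y')}\,.
\end{equation}
This is an identity of rational functions. Single terms of \eqref{Z} may be singular, for instance at $k=0$, so the sum has to be taken before the parameters are specialised.

Under \eqref{A} the sum is regular for all $k,l\in S$. The matrix elements of $V_h$ in the monomial basis are polynomials in the weights, so it suffices to check that $\beta_n(k)$ is regular. For $k\geq3$ this follows from the invertibility of the Gram matrix. For $k=0$, order the monomials with the $L_{-1}$'s on the right, and consider the linear system that determines $\beta_n(k)$. The equations associated with monomials containing $L_{-1}$ are divisible by $k$, because $L_1L_{-1}|k\rangle=2k|k\rangle$ and $L_1\beta_1(k)=k|k\rangle$. Their number is the number of partitions of $n-1$. By the Kac formula and \eqref{A}, this is exactly the order of the zero of the Gram determinant at $k=0$. After dividing these equations by $k$, the system is therefore non-singular at $k=0$.

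\section{Proofs}\label{app:proofs}

\subsection*{Proof of eq.~\eqref{quad}}

We first work at integer $N$. Let $x=z-w$ and $U_{ab}=u_a(z)u_b(w)|0\rangle$. We regard $U_{ab}$ as a Laurent series in $x$ whose coefficients are power series in $z+w$. The words even, odd and regular refer to $x$ at fixed $z+w$. We shall prove that, for all $i,j\geq0$ and $e\geq1$,
\begin{equation}\label{reg}
\text{the coefficient of $x^{-e}$ in }\ \sum_{a,b}D_e(i,j;a,b)\,x^{a+b-i-j}\,U_{ab}\ \text{ vanishes.}
\end{equation}
Since $\Pi$ annihilates derivatives, the weight-$h$ part of $\Pi U_{ab}$ is $x^{h-a-b}G_h(a,b)$. Eq.~\eqref{quad} is then the case $e=i+j-h$.

Introduce the commuting operators $\mathsf P=\pr_z+\pr_w$ and $\sH=\pr_x^2-\ga/x^2$. Different currents commute, so that
\begin{equation}\label{X}
X:=R(z)R(w)|0\rangle=\sum_{a,b}U_{ab}\,\pr_z^{N-a}\pr_w^{N-b}=X_1\cdots X_N\,.
\end{equation}
We view the Fock space as a polynomial ring and denote by $J_a^+$ the creation part of $J_a$. Wick's theorem gives
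\[
X_a=\tfrac14\mathsf P^2-\sH+\tfrac12\big(J^+_a(z)+J^+_a(w)\big)\mathsf P-\big(J^+_a(z)-J^+_a(w)\big)\pr_x+J^+_a(z)J^+_a(w)\,.
\]

Consider the finite sums of operators $(f+g\,\pr_x)\,\mathsf P^r\sH^s$, with $f$ regular and even and $g$ regular and odd. This class is stable under left multiplication by $\mathsf P$ and by regular even functions. It is also stable under left multiplication by $\sH$ and by $\varphi\,\pr_x$ with $\varphi$ regular and odd, because
\begin{align*}
\sH\circ f&=f\,\sH+2f'\pr_x+f''\,,\\
\sH\circ g\,\pr_x&=g\,\pr_x\sH+g''\pr_x+2g'\,\sH+\frac{2\ga}{x}\Big(\frac gx\Big)'\,,\\
\varphi\,\pr_x\circ(f+g\,\pr_x)&=\varphi f'+\varphi\,(f+g')\,\pr_x+\varphi g\,\sH+\ga\,\frac{\varphi g}{x^2}\,.
\end{align*}
Hence $X$ belongs to it.

Now let $\xi=(p-q)x$ and $m(\xi)=\sum_nm_n\xi^{-n}$. The recursion $(n+1)m_{n+1}=(n(n+1)-\ga)m_n$ means that $m''+m'=\ga m/\xi^2$. Therefore $\Psi=e^{pz+qw}m(\xi)$ is a formal eigenfunction of $\mathsf P$ and $\sH$, with eigenvalues $p+q$ and $(p-q)^2/4$. Setting $\tilde m=m+2m'$, we obtain
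\begin{equation}\label{Theta}
\Theta:=e^{-pz-qw}X\Psi=f\,m(\xi)+g\,\tilde m(\xi)\,,
\end{equation}
where $f$ and $g$ are now polynomials in $p,q$ with regular coefficients, respectively even and odd. The products of series are well defined, since each homogeneous degree in $(p,q)$ receives finitely many contributions.

The differential equation for $m$ gives
\[
\frac{d}{d\xi}\big(m(\xi)\tilde m(-\xi)\big)=\tfrac12\,\tilde m(\xi)\tilde m(-\xi)-\Big(\tfrac12+\frac{2\ga}{\xi^2}\Big)m(\xi)m(-\xi)\,,
\]
which is even. The even part of $m(\xi)\tilde m(-\xi)$ is thus constant and equal to $1$. It follows from \eqref{Theta} that the even part of $\Theta\,\tilde m(-\xi)$ is $f$, and that the odd part of $\Theta\,m(-\xi)$ is $g$. Both are regular. In other words, $\Theta\sum_n\mu_n^{(e)}\xi^{-n}$ contains no term in $x^{-e}$.

It remains to expand this product. From \eqref{X},
\[
\Theta=\sum_{a,b,n,r,r'}U_{ab}\,(-1)^r\,m_n\,(n)_{r+r'}\binom{N-a}{r}\binom{N-b}{r'}\,\frac{p^{N-a-r}\,q^{N-b-r'}}{(p-q)^n\,x^{n+r+r'}}\,.
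\]
Multiply by $\sum_{n'}\mu^{(e)}_{n'}\xi^{-n'}$ and expand $(p-q)^{-n-n'}=\sum_{d\geq0}\frac{(n+n')_d}{d!}\,q^dp^{-n-n'-d}$. The monomial $p^{N-i}q^{N-j}$ arises for $d=b+r'-j$ and $n+n'+r+r'=i+j-a-b$. Its coefficient is the sum in \eqref{reg}, which completes the proof for integer $N$.

\subsection*{The continuation in $N$}

Give $\pr^nu_k$ the degree $k$. The coefficient of $x^{-e}$ in $U_{ij}$ at $z+w=0$ is $u_{i\,(e-1)}u_j$ plus derivatives of higher poles. We use \eqref{reg} by induction on $i+j$ and by descending induction on $e$. It expresses every $u_{i\,(n)}u_j$ with $n\geq0$ through derivatives of products $(\pr^mu_a\,u_b)$ with $a+b<i+j$. The coefficients are polynomials in $N$ and $\ga$.

The corrections produced by reordering or reassociating normal-ordered products have lower degree. Any product of two ordered monomials in the $\pr^nu_k$ can thus be reduced to ordered monomials, again with polynomial coefficients. If $N$ exceeds the weights involved, these monomials are linearly independent, because their leading symbols are monomials in the derivatives of the elementary symmetric functions of the $J_a$.

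Each instance of the vertex algebra axioms is therefore a polynomial identity that holds for all large $N$. Replacing $N$ by $\la$ defines $V$, and eq.~\eqref{reg} holds in $V$ for the same reason. For a fixed $N$, eq.~\eqref{reg} was proved for all $i,j$, with $u_k=0$ for $k>N$. The free-field algebra is thus a quotient of $V$ at $\la=N$.

\subsection*{Proof of the statements of Section~\ref{sec:primary}}

The commutant of $J$ has no states of weight $1$, and its weight-$2$ space is spanned by $T$. This gives $W_1=W_2=0$. By \eqref{A} the Shapovalov form is non-degenerate on the vacuum module and on all Verma modules of positive integer weight.

Suppose that all states of weight below $n$ are sums of primaries and their descendants. Given a state $v$ of weight $n$, non-degeneracy provides a unique descendant $v'$ such that $v-v'$ is primary. In the vacuum module, solvability only requires that $L_1$ annihilate the weight-one space, which is zero. By induction this proves the decomposition into irreducible modules. It also shows that, at each weight, $\Pi$ is rational in $(\la,\ga)$ and regular on \eqref{A}.

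The degree introduced above filters $V$, and the associated graded algebra is the polynomial ring in the $\pr^nu_k$. The descendants are spanned by derivatives and by normal-ordered products with derivatives of $J$ and $u_2$. For $s\geq3$ the symbol of $W_s$ is thus $u_s$ plus a polynomial in $u_1,\ldots,u_{s-1}$. Hence $J,T,W_3,\ldots$ freely generate $V$, and $T,W_3,\ldots$ freely generate the commutant.

Let $\mathcal A=\mathbb C[\pr^nW_s:s\geq3,\ n\geq0]$, with character $\chi_{\mathcal A}(q)$. By induction on the degree, the projections of any homogeneous basis of $\mathcal A/\pr\mathcal A$ span the primaries. The decomposition into Virasoro modules shows that the primaries are counted by $q+(1-q)\chi_{\mathcal A}(q)$, as in \cite{Pro}. This is also the character of $\mathcal A/\pr\mathcal A$, so the projections form a basis. The fields listed after \eqref{comp} correspond to a basis of the part of $\mathcal A/\pr\mathcal A$ that is at most quadratic. The symmetry in \eqref{comp} is skew-symmetry of the operator product modulo derivatives.

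\subsection*{Proof of eq.~\eqref{chain}}

At integer $N$, the sum of $T$ and the Sugawara tensor $(JJ)/(2N\ga)$ is
\[
\frac1\ga\sum_a\Big(\tfrac12(J_aJ_a)+\rho_a\,\pr J_a\Big)\,,\qquad\rho_a=\tfrac{N+1}2-a\,.
\]
We denote its modes by $\mathsf L_n$. Every monomial of $u_k$ contains each current at most once, so there are no double contractions with this tensor. The fields therefore transform classically, with $\delta J_a=(\epsilon J_a)'-\rho_a\epsilon''$. The variations of the factors of $R$ telescope:
\[
\delta R=\big(\epsilon\,\pr+\tfrac{1+N}2\,\epsilon'\big)R-R\,\big(\epsilon\,\pr+\tfrac{1-N}2\,\epsilon'\big)\,.
\]
Similarly, $J$ generates $\delta J_a=\ga\epsilon'$, that is $\delta R=\ga\,[R,\epsilon]$. Taking $\epsilon=z^{n+1}$ in the first case and $\epsilon=z^n$ in the second, we obtain for $n\geq1$
\begin{align*}
\mathsf L_nu_k&=[N-k+n]_n\Big(k-n+(n-1)\tfrac{N+1}2\Big)u_{k-n}\,,\\
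J_nu_k&=\ga\,[N-k+n]_n\,u_{k-n}\,.
\end{align*}
Both relations extend to $N=\la$. The left-hand side $K(t)$ of \eqref{chain} thus satisfies
\[
J_nK=\ga\,t^nK\,,\qquad \mathsf L_nK=t^n\Big(t\pr_t+(n-1)\tfrac{\la+1}{2}\Big)K\,.
\]
Since $[J_n,J_{-n}]=n\la\ga$, the first equation gives $K=E(t)\hat K(t)$, where $E(t)$ is the exponential in \eqref{chain} and $\hat K$ lies in the commutant. The Sugawara modes act on $E(t)|0\rangle$ as $t^n(t\pr_t+(n-1)y/2)$. Therefore
\[
L_n\hat K=t^n\big(t\pr_t+(n-1)\Delta\big)\hat K\,.
\]
By \eqref{beta}, the double sum in \eqref{chain} satisfies the same equations, and it has the same primary parts as $\hat K$. The lowest term of the difference would be both a primary and a descendant. The difference therefore vanishes.

\subsection*{Proof of eq.~\eqref{dress}}

Place $K(t_1)$ at $z=1$ and $K(t_2)$ at $z=0$, and project on the primaries of weight $h$. The Heisenberg part contributes the contraction of the two exponentials,
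\[
\exp\bigg(y\int_1^{1+t_1}\!\!\int_0^{t_2}\frac{dz'\,dz}{(z-z')^2}\bigg)=\left(\frac{1+t_1-t_2}{(1+t_1)(1-t_2)}\right)^{y}=(1-q_1q_2)^y\,.
\]

In the commutant, every component of the projection annihilates descendants. It thus obeys the Ward identities of a primary of weight $h$ inserted at infinity. The contribution of the families of $W_k$ and $W_l$ is then $C_h(k,l)/([\la]_k[\la]_l)$ times a normalised three-point function of this primary with the two series
\[
K_k(t_1)=\sum_mt_1^{k+m}\beta_m(k)\,,\qquad K_l(t_2)=\sum_nt_2^{l+n}\beta_n(l)\,.
\]
This includes $k=0$ and $l=0$, since the vacuum module is a quotient of a Verma module.

By \eqref{beta} we have $L_0K_k=t\pr_tK_k$ and $L_1K_k=t^2\pr_tK_k$. A M\"obius change of the local coordinate therefore acts on $K_k(t)$ by the same substitution in $t$. The map $z\mapsto z/(z-1)$ sends $(\infty,1,0)$ to $(1,\infty,0)$. It sends $1+t_1$ to $1/q_1$ and $t_2$ to $q_2$. The three-point function is thus proportional to $q_1^kq_2^l\,B^h_{kl}(q_1,q_2)$. Its leading term must be $t_1^kt_2^l$, which fixes the constant to be $(-1)^l$.

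\subsection*{Proof of eq.~\eqref{first}}

The kernel \eqref{D} vanishes for $a+b=i+j-1$, because $m_1+\mu_1^{(e)}=0$. For $a+b=i+j-2$ and $e=2-n$ it gives
\[
D_e(i,j;i-1,j-1)=-\ga\,(\la-j+1)\,,\qquad D_e(i,j;a,b)=\ga\,\omega^{(n)}_a\quad(a\leq i-2)\,.
\]
The first solutions of \eqref{beta} are $\beta_1(k)=\frac12L_{-1}|k\rangle$ and
\[
\beta_2(k)=\frac{k+1}{4(2k+1)}\,L_{-1}^2|k\rangle+\tau_k\Big(L_{-2}-\frac{3}{2(2k+1)}L_{-1}^2\Big)|k\rangle\,.
\]
Let $\sigma=h-k-l$. In the three-point function, $L_{-1}$, $L_{-1}^2$ and $L_{-2}$ acting on $W_k$ produce the factors $\sigma$, $\sigma(\sigma-1)$ and $l-\sigma$. Acting on $W_l$ they produce $-\sigma$, $\sigma(\sigma-1)$ and $k-\sigma$. For $\sigma=0,1$ the function multiplying $C_h(k,l)/([\la]_k[\la]_l)$ in \eqref{dress} is therefore
\[
t_1^kt_2^l\Big(1+\tfrac\sigma2(t_1-t_2)+y\,t_1t_2+(l-\sigma)\tau_k\,t_1^2+(k-\sigma)\tau_l\,t_2^2+\ldots\Big)\,.
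\]
For $k+l=i+j-2$ one has $\sigma=n$. A chain of length two can only occur for $n=0$, and its last step then vanishes because $\sigma=0$. Hence $\Gamma_h=-M_h$ is minus the sum of the second-order terms of $D$ and $F$. The two contributions to $(k,l)=(i-1,j-1)$ combine into
\[
\ga(\la-j+1)-y(\la-i+1)(\la-j+1)=y(i-1)(\la-j+1)\,,
\]
and we obtain \eqref{first}. Terms with $k+l=i+j-1$ vanish because $\sigma=0$, and those with $k+l=i+j-3$ are excluded by parity.

\subsection*{Proof of eq.~\eqref{norm}}

Let $\Box=\pr_z\pr_w$ and $H=\Box+\ga/x^2$. The vacuum component of \eqref{X} is $H^N$, and we claim that
\begin{equation}\label{HN}
H^N=\sum_{n=0}^N(-1)^n\,m_n\,[N]_n\;x^{-n}\,\Box^{N-n}\circ x^{-n}\,.
\end{equation}
From $[\Box^{r+1},x]=(r+1)\,\Box^r(\pr_w-\pr_z)$ one gets the operator identity
\begin{align*}
H\,x^{-n}\Box^{N-n}x^{-n}={}&\frac{N+1}{N-n+1}\,x^{-n}\Box^{N-n+1}x^{-n}-\frac{n}{N-n+1}\,x^{-n-1}\Box^{N-n+1}x^{1-n}\\
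&+\big(\ga-n(n+1)\big)\,x^{-n-2}\Box^{N-n}x^{-n}\,.
\end{align*}
Sum it with the coefficients of \eqref{HN}. By the recursion for $m_n$, the third term at $n$ cancels the second term at $n+1$. The first terms, together with the third term at $n=N$, rebuild \eqref{HN} for $N+1$. This proves the claim by induction.

Moving the derivatives in \eqref{HN} to the right and continuing to $N=\la$, we find
\[
\sum_{a,b}\frac{t_1^a\,t_2^b}{[\la]_a[\la]_b}\,G_0(a,b)=\sum_n\frac{(-1)^nm_n}{[\la]_n}\,\zeta^n\,,\qquad\zeta=\frac{t_1t_2}{1+t_1-t_2}=\frac{q_1q_2}{q_1q_2-1}\,.
\]
For $h=0$ one has $C_0(k,l)=n_k\delta_{k,l}$ and $B^0_{kk}=\mathcal F_k(q_1q_2)$. The symmetry of a four-point block under the exchange of two equal external weights gives $(-q_1q_2)^k\mathcal F_k(q_1q_2)=\zeta^k\mathcal F_k(\zeta)$. Since $1-q_1q_2=(1-\zeta)^{-1}$, eq.~\eqref{dress} becomes \eqref{norm}.

\end{document}
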